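\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\Az}{\mathscr{A}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brtwo}{{}_2\mathrm{Br}}
\newcommand{\Itot}{I_{\mathrm{tot}}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}

\begin{document}

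\title{The total Clifford invariant and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auel proved that on a smooth curve over a local field, or a smooth
surface over a finite field, every 2-torsion Brauer class is the
Clifford invariant of a line bundle-valued quadratic form. His proof
rests on period-index theorems and on a structure theory for even
Clifford algebras over schemes. We give a short proof that uses
neither: we take the form over the function field supplied by
Merkurjev's theorem and cancel its residues. Over finite and
nonarchimedean ground fields, the proof shows that the canonical bundle
serves as value bundle for every class.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field of characteristic $\neq 2$, the Clifford invariant maps
quadratic forms of even rank and trivial discriminant onto the
2-torsion of the Brauer group. This theorem of Merkurjev \cite{Me}
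does not survive the passage to schemes. Parimala, Scharlau, and
Sridharan \cite{PSc,PSr,PSr2} found that it fails on certain $p$-adic
curves whose canonical bundle is not a square. Auel \cite{Au} repaired
the failure by letting forms take values in arbitrary line bundles.
We give a simpler proof of his theorem, which also identifies a line
bundle that works.

\begin{theoremintro}\label{thm:main}
Let $X$ be either a smooth curve over a local field $k$ or a smooth
surface over a finite field $k$, where $\operatorname{char}k\neq2$.
Every class in $\Brtwo(X)$ is the Clifford invariant of a regular line
bundle-valued quadratic form of even rank and trivial discriminant.
Thus
\[
e^2:\Itot^2(X)\to\Brtwo(X)
\]
is surjective. If $k$ is not archimedean, the form can be chosen with
values in the canonical bundle $\omega_X$.
\end{theoremintro}

The proof in \cite{Au} has three parts. The invariant is constructed
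by computing the even Clifford algebras and Clifford bimodules of
metabolic forms and orthogonal sums. A Brauer class is then represented
in degree $4$, by purity for division algebras and the period-index
theorems of Saltman \cite{Sa} and Lieblich \cite{Li} (for dyadic fields
the required bound is in \cite{PSu}). Finally, the exceptional
isomorphisms turn that algebra into a form.

We work at the generic point instead. Let $K$ be the function field
of $X$. Since $\Br(X)$ injects into $\Br(K)$, the first part reduces to
facts about fields (\S\ref{sec:forms}). The other two parts are
replaced by the following argument. Choose any form $q$ over $K$ with
the given Clifford invariant. It extends to $X$ as soon as its residues
vanish, and we are free to change it by an element of $I^3(K)$. On an
affine variety of the kind considered, $H^4(-,\Z/2)$ vanishes, and this
lets us prescribe the residues of such an element
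(\S\ref{sec:residues}). What remains is a parity condition. For a
projective curve there is one, and for a surface there is one for each
connected component of the ramification divisor at infinity. When $q$
takes its values in differential forms, these conditions are the
residue theorem (\S\ref{sec:surj}).

The main input is Merkurjev's theorem, which has an elementary textbook
proof \cite[Ch.~VIII]{EKM}. It is a natural input, since
Theorem~\ref{thm:main} for the open subsets of $X$ implies it for $K$.
We also use standard facts about quadratic forms over fields, \'etale
cohomology, and Brauer groups of local and global fields. For surfaces
we use resolution of singularities and the existence of a smooth
hypersurface section. Dyadic fields need no separate treatment.

Unlike the proof in \cite{Au}, this argument gives no bound on the rank
of the form. A reader who grants the period-index theorems obtains
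Auel's theorem, with rank $6$, already at the end of
\S\ref{sec:forms}; see \S\ref{subsec:index}.

\medskip
\noindent\textbf{History.}
The residue theorem for forms with values in differentials is due to
Geyer, Harder, Knebusch, and Scharlau \cite{GHKS}. The closest
antecedent of our argument is the work of Parimala--Sridharan
\cite{PSr} and Parimala--Scharlau \cite{PSc}, who discovered the role
of the canonical class in extending $\OO_X$-valued forms over a curve.
Our treatment of curves is a twisted version of their positive result
for curves with a theta characteristic. Correcting a generic form one
power of the fundamental ideal at a time is a well-known method, made
systematic by Pardon \cite{Pa}. The survey \cite{Au2} discusses the
untwisted problem, including curves over local fields and surfaces over
finite fields. The auxiliary results of \S\ref{sec:residues} are known
in more general forms, and we include short proofs of the cases we
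need. Our contribution is to derive Theorem~\ref{thm:main} from them,
in particular for open surfaces. The last sentence of the theorem does
not appear in \cite{Au}.

\section{Line bundle-valued forms and their generic fibers}
\label{sec:forms}

All schemes are noetherian and separated, and $2$ is invertible
throughout. We write $H^n(-)$ for \'etale cohomology with coefficients
in $\Z/2$, and $X^{(i)}$ for the set of points of codimension $i$. In
this section $X$ is a regular integral scheme with function field $K$,
and $\LL$ is a line bundle on $X$.

\subsection{Forms over fields}\label{subsec:fields}

Let $I^n(F)$ be the $n$th power of the fundamental ideal in the Witt
ring $W(F)$ of a field $F$. For $n\le3$ there are homomorphisms
\[
e^n:I^n(F)\to H^n(F),\qquad
\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_n}\mapsto(a_1)\cup\dots\cup(a_n),
\]
which vanish on $I^{n+1}(F)$. The map $e^1$ is the signed
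discriminant; it is surjective with kernel $I^2(F)$. In particular, a
form of rank $<4$ in $I^2(F)$ is hyperbolic. The map $e^2$ is the
Clifford invariant: for $q\in I^2(F)$ of positive rank, $C_0(q)$ is a
product of two central simple algebras of class
$e^2(q)\in H^2(F)=\Brtwo(F)$ \cite[Ch.~V]{Lam}. It is surjective by
Merkurjev's theorem.

We need two compatibilities, found in Arason's paper \cite{Ar}. The
transfer $\tr_*$ along the trace of a finite separable extension
preserves $I^n$, the second residue map $\partial$ of a discrete
valuation takes $I^n$ to $I^{n-1}$, and for $1\le n\le3$
\begin{equation}\label{eq:compat}
e^n\circ\tr_*=\cores\circ\,e^n,\qquad
e^{n-1}\circ\partial=\partial\circ e^n.
\end{equation}
The last $\partial$ is the residue map in Galois cohomology.

If $\Lambda$ is a one-dimensional $F$-vector space, a choice of basis
identifies the Witt group $W(F,\Lambda)$ of $\Lambda$-valued forms with
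$W(F)$. The resulting subgroups $I^n(F,\Lambda)$ and maps $e^n$ do not
depend on the basis, because $q-\qf{a}q\in I^{n+1}(F)$ for
$q\in I^n(F)$.

\subsection{Total Clifford invariant}

An $\LL$-valued quadratic form $q:\EE\to\LL$ on a vector bundle $\EE$
is \emph{regular} if its polar form identifies $\EE$ with
$\EE^\vee\otimes\LL$. Regular forms modulo metabolic ones make up the
Witt group $W(X,\LL)$.

Local trivializations of $\LL$ turn $q$ into ordinary forms $q_i$, with
$q_i=u_{ij}q_j$ for units $u_{ij}$. The isomorphisms
$C_0(q_i)\to C_0(q_j)$, $vw\mapsto u_{ij}vw$, glue their even Clifford
algebras to an algebra $\CC_0(q)$, which is the one considered in
\cite{BK,Au}. Let $q$ be regular of even positive rank. By the
classical local theory \cite[Ch.~IV]{Kn}, $\CC_0(q)$ is Azumaya over
its center, and the center is \'etale quadratic over $\OO_X$. One says
that $q$ has \emph{trivial discriminant} if the center splits. Then
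$\CC_0(q)=\CC_0^+(q)\times\CC_0^-(q)$ is a product of Azumaya
$\OO_X$-algebras. Let $I^2(X,\LL)$ be the set of Witt classes of such
forms.

\begin{prop}\label{prop:e2}
A regular form $q$ of even rank has trivial discriminant if and only if
$q_K\in I^2(K,\LL_K)$. The rule $q\mapsto[\CC_0^+(q)]=[\CC_0^-(q)]$
defines a homomorphism $e^2:I^2(X,\LL)\to\Brtwo(X)$, and $e^2(q)$ is the
unique class in $\Br(X)$ with generic fiber $e^2(q_K)$.
\end{prop}

\begin{proof}
As $X$ is normal, an \'etale double cover splits if and only if it
splits over $K$. In that case both $\CC_0^\pm(q)$ have generic Brauer
class $e^2(q_K)$. This class is 2-torsion, is additive in $q$, and
vanishes for metabolic $q$. Everything now follows from the injectivity
of $\Br(X)\to\Br(K)$ for regular $X$ \cite[Cor.~1.8]{Gr}.
\end{proof}

Tensoring $\EE$ with a line bundle $\NN$ gives an
$\NN^{\otimes2}\otimes\LL$-valued form with similar generic fiber, hence
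with the same invariant. The \emph{total Clifford invariant} is the sum
of the maps $e^2$ on $\Itot^2(X)=\bigoplus_\LL I^2(X,\LL)$, where $\LL$
runs over representatives of $\Pic(X)/2$. Its image therefore contains
$e^2(I^2(X,\LL))$ for every line bundle $\LL$.

\subsection{Residues and extension}

For $x\in X^{(1)}$, the second residue map takes the form
\[
\partial_x:W(K,\LL_K)\to W\bigl(k(x),\mm_x^{-1}\LL_x/\LL_x\bigr).
\]
For a nonzero rational section $\eta$ of $\LL$, it sends $\qf\eta$ to
$0$ if $\eta$ has even order at $x$, and to $\qf{\bar\eta}$ if $\eta$
has a simple pole at $x$. Up to squares these are the only cases. We
usually omit the value space from the notation for the target.

Classes in $\Brtwo(X)$ have residue zero at $x$. So \eqref{eq:compat}
shows, for $q\in I^2(K,\LL_K)$, that
\begin{equation}\label{eq:unram}
e^2(q)\in\Brtwo(X)\quad\Longrightarrow\quad
\partial_xq\in I^2(k(x))\ \text{ for all }x\in X^{(1)}.
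\end{equation}
The next lemma is the usual lattice argument, cf.\ \cite[\S2]{CTS}.

\begin{lemma}\label{lem:extend}
Suppose that $\dim X\le2$. A regular $\LL_K$-valued form $(V,q)$ over
$K$ with $\partial_xq=0$ for all $x\in X^{(1)}$ is the generic fiber of
a regular $\LL$-valued form on $X$.
\end{lemma}

\begin{proof}
Fix an orthogonal basis of $V$. Given $x\in X^{(1)}$, trivialize $\LL_x$
and choose a uniformizer $\pi$. After rescaling the basis,
$q=q_0\perp\pi^{-1}q_1$ for regular forms $q_i$ on
$\OO_{X,x}$-lattices $M_i$. By hypothesis $M_1/\pi M_1$ has a
lagrangian. Its inverse image $N\subset M_1$ has $q_1$-dual
$\pi^{-1}N$, so the lattice $E_x=M_0\oplus N$ is self-dual for $q$. For
all but finitely many $x$, it is the span of the original basis.

Hence there is a reflexive coherent subsheaf $\EE$ of the constant sheaf
$V$ with stalk $E_x$ at each $x\in X^{(1)}$ \cite[Ch.~VII, \S4]{Bou}.
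It is locally free, because $X$ is regular of dimension $\le2$. In a
local basis, the Gram matrix of $q$ and its inverse have no poles in
codimension one, hence no poles at all.
\end{proof}

\begin{cor}\label{cor:six}
Suppose that $\dim X\le2$ and $\alpha\in\Brtwo(X)$. If $\alpha_K$ is a
sum of two quaternion classes, then $\alpha$ is the Clifford invariant
of a regular line bundle-valued form of rank $6$.
\end{cor}

\begin{proof}
If $\alpha_K=(a,b)+(a',b')$, then $q=\qf{-a,-b,ab,a',b',-a'b'}$ lies in
$I^2(K)$ and $e^2(q)=\alpha_K$. Let $\Delta$ be the sum of the prime
divisors along which more than three of the six entries have odd order.
Regard the entries as rational sections of $\LL=\OO_X(\Delta)$. Now at
most three have odd order at any $x\in X^{(1)}$. So $\partial_xq$ has
rank $<4$, and it vanishes by \eqref{eq:unram}. Apply
Lemma~\ref{lem:extend} and Proposition~\ref{prop:e2}.
\end{proof}

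\section{Reciprocity and prescribed residues}\label{sec:residues}

\subsection{Residue theorem}

Let $C$ be a smooth projective integral curve over a field $k$. At each
closed point $x$, the residue of differentials is a nonzero $k$-linear
map $\Res_x:\mm_x^{-1}\omega_{C,x}/\omega_{C,x}\to k$, and the residues
of a rational differential sum to zero; see \cite{Ta}, where $k$ is
arbitrary. Composing forms with $\Res_x$ defines a transfer
$(\Res_x)_*$ from the target of $\partial_x$ to $W(k)$. If $k(x)/k$ is
separable, we identify $\mm_x^{-1}\omega_{C,x}/\omega_{C,x}$ with $k(x)$
by the basis $dt/t$, for any uniformizer $t$. Then $\Res_x$ is the
trace.

\begin{lemma}[\cite{GHKS}]\label{lem:recip}
For every $q\in W(k(C),\Omega^1_{k(C)/k})$ we have
$\sum_x(\Res_x)_*\partial_xq=0$ in $W(k)$.
\end{lemma}

\begin{proof}
We may assume that $q=\qf\eta$. Write $\operatorname{div}\eta=2A-B$ with
$B$ effective and reduced. The sum in question is the class of the
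regular form $f\mapsto\sum_{x\in B}\Res_x(f^2\eta)$ on the space
$H^0(\OO_C(A)|_B)$, which has dimension $\deg B$. The image of
$H^0(\OO_C(A))$ is totally isotropic, since for a global section $f$ all
poles of $f^2\eta$ lie in $B$. By Riemann--Roch this image has dimension
\[
h^0(A)-h^0(A-B)=\deg A-\tfrac12\deg(2A-B)=\tfrac12\deg B.
\]
So the form is hyperbolic.
\end{proof}

\subsection{Local and global fields}

In the rest of this section, either $k$ is a nonarchimedean local field
and $(c,d)=(2,1)$, or $k$ is finite and $(c,d)=(1,2)$. Thus $c$ is the
2-cohomological dimension of $k$, and $c+d=3$. We recall three classical
facts; see \cite[Ch.~VI]{Lam}, \cite[Ch.~XIII]{Se}, and
\cite[\S6.5]{GS}.

\begin{enumerate}
\item[(a)] If $F$ is a nonarchimedean local field or a global function
field, then $e^2$ is injective on $I^2(F)$.

\item[(b)] For $l/k$ finite and separable, $\tr_*:I^c(l)\to I^c(k)$ is
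an isomorphism of groups of order $2$. Indeed, $e^c$ identifies it with
corestriction, which preserves the invariants of local Brauer classes
and is induced by the surjective norm map for finite fields.

\item[(c)] If $C$ is a smooth projective integral curve over a finite
field, then sending a class in $H^2(k(C))$ to the set of points where
its residue is nonzero is a bijection onto the finite sets of closed
points of even cardinality.
\end{enumerate}

\subsection{Residues of forms in $I^3$}

Let $Y$ be a smooth geometrically integral $k$-variety of dimension $d$,
with function field $K$. The following lemma holds for every field, by
Rost and Merkurjev--Suslin; see also \cite{AEJ}. In our situation it
follows from the case of degree two.

\begin{lemma}\label{lem:e3}
The map $e^3:I^3(K)\to H^3(K)$ is surjective.
\end{lemma}

\begin{proof}
Let $k_s$ be a separable closure of $k$. Let $l$ range over its finite
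subextensions, with absolute Galois groups $G_l$, and put
$M=H^d(Kk_s)$. Since $Kk_s$ has 2-cohomological dimension at most $d$,
the Hochschild--Serre spectral sequence gives $H^3(Kl)=H^c(l,M)$,
compatibly with cup products and corestriction.

Each $m\in H^d(Kl)$ defines a $G_k$-map $(\Z/2)[G_k/G_l]\to M$, and the
direct sum of all these maps surjects onto $M$. The functor $H^c(k,-)$
commutes with direct sums and is right exact on modules killed by $2$.
So, by Shapiro's lemma, $H^3(K)$ is generated by the classes
$\cores_{Kl/K}(\beta\cup m)$ with $\beta\in H^c(l)$ and $m\in H^d(Kl)$.
As $c,d\le2$, both $\beta$ and $m$ are sums of symbols. Hence
$\beta\cup m=e^3(\varphi)$ for some $\varphi\in I^3(Kl)$, and its
corestriction is $e^3(\tr_*\varphi)$.
\end{proof}

The coniveau spectral sequence
$E_1^{i,j}=\bigoplus_{x\in Y^{(i)}}H^{j-i}(k(x))\Rightarrow H^{i+j}(Y)$
of \cite[\S3]{BO} has as its row $j=3$ the complex
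\[
H^3(K)\xrightarrow{\ \partial\ }\bigoplus_{x\in Y^{(1)}}H^2(k(x))
\xrightarrow{\ \partial\ }\bigoplus_{P\in Y^{(2)}}H^1(k(P)).
\]
The first map is given by the residues. So is the second, on the summand
of any smooth curve in $Y$. An element in the kernel of the second map
will be called a \emph{cycle}. If $d=1$, every element of the middle
term is a cycle. For projective surfaces, the exactness proved next is a
small part of the results of \cite{CTSS,Ka}.

\begin{prop}\label{prop:prescribe}
Suppose that $Y$ is affine or is a projective surface, and let $\LL$ be
a line bundle on $Y$. For every cycle $z=(z_x)$ there exists
$\varphi\in I^3(K,\LL_K)$ with $e^2(\partial_x\varphi)=z_x$ for all
$x\in Y^{(1)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:e3} and \eqref{eq:compat}, it is enough to find
$\xi\in H^3(K)$ with $\partial\xi=z$.

Let $Y$ be affine. Then $H^j(Y_{k_s})=0$ for $j>d$
\cite[VI.7.2]{Mi}, so $H^4(Y)=0$ by Hochschild--Serre. The coniveau
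spectral sequence lies in the columns $0\le i\le2$. Thus
$E_2^{1,3}=E_\infty^{1,3}=0$, as required.

Let $Y$ be a projective surface. It has a smooth hypersurface section
$Z$ \cite[Thm.~1.1]{Po}. By the affine case applied to
$Y\smallsetminus Z$, there is a $\xi$ such that the cycle
$z-\partial\xi$ is supported on $Z$. As $Z$ is smooth, being a cycle
means having residue zero at every point of $Z$. So $z-\partial\xi=0$
by (c).
\end{proof}

\section{Surjectivity of the total Clifford invariant}\label{sec:surj}

We now prove Theorem~\ref{thm:main}. The components of $X$ can be
treated separately, since adding hyperbolic planes makes the ranks
agree. So let $X$ be integral with function field $K$. Replacing $k$ by
its algebraic closure in $K$, a finite separable extension, we may
assume that $X$ is geometrically integral. Fix $\alpha\in\Brtwo(X)$.

If $k$ is archimedean, then $K(\sqrt{-1})$ splits $\alpha_K$ by Tsen's
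theorem. So $\alpha_K$ is a quaternion class, and
Corollary~\ref{cor:six} applies.

Otherwise put $\Omega=\Omega^d_{K/k}$, the generic fiber of $\omega_X$.
By Merkurjev's theorem there is a form
\[
q=\qf{\eta_1,\dots,\eta_n}\in I^2(K,\Omega)
\qquad\text{with}\qquad e^2(q)=\alpha_K.
\]
All residues are now taken with respect to canonical bundles. By
Lemma~\ref{lem:extend} and Proposition~\ref{prop:e2}, it suffices to
find $\varphi\in I^3(K,\Omega)$ such that
\begin{equation}\label{eq:goal}
\partial_x(q-\varphi)=0\qquad\text{for all }x\in X^{(1)}.
\end{equation}

\subsection{Curves over local fields}

If $X$ is affine, let $U=X$. If not, $X$ is projective, and we let
$U=X\smallsetminus\{x_0\}$ for a closed point $x_0$ with $k(x_0)/k$
separable; such points exist since $X$ is smooth. In both cases $U$ is
affine. By \eqref{eq:unram} and Proposition~\ref{prop:prescribe}, there
is a $\varphi\in I^3(K,\Omega)$ with
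$e^2(\partial_x\varphi)=e^2(\partial_xq)$ for all $x\in U^{(1)}$. By
(a), this gives \eqref{eq:goal} on $U$.

In the projective case, the remaining residue
$\partial_{x_0}(q-\varphi)$ lies in $I^2(k(x_0))$ by \eqref{eq:unram}.
Its transfer to $k$ is zero by Lemma~\ref{lem:recip}, so it is zero
by (b). \qed

\subsection{Surfaces over finite fields}

Embed $X$ as an open subset of a smooth projective surface. Then blow up
closed points until the zeros and poles of all the $\eta_i$ lie on a
strict normal crossings divisor $S$. (For both steps see \cite{Lip} and
\cite{St}.) Call the resulting surface $Y$. It contains $X$ minus
finitely many closed points, so $X^{(1)}\subset Y^{(1)}$, with the same
residue maps.

For an integral curve $C\subset Y$, put $r_C=\partial_Cq\in I(k(C))$.
This is zero unless $C$ is a component of $S$. The Poincar\'e residue
$\frac{ds}{s}\wedge\theta\mapsto\theta|_C$, where $s$ is a local
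equation of $C$, makes $r_C$ a form with values in $\Omega^1_{k(C)/k}$.
So $r_C$ has in turn a residue $\partial_Pr_C\in W(k(P))$ at each closed
point $P\in C$. We set $\partial_Pr_C=0$ if $P\notin C$ or
$C\not\subset S$. For every closed point $P\in Y$,
\begin{equation}\label{eq:point}
\sum_C\partial_Pr_C=0.
\end{equation}
This is the relation $\partial^2=0$ in the Gersten--Witt complex
\cite{BW}, but it can be checked directly on each $\qf{\eta_i}$. Choose
parameters $s,t$ at $P$ such that $S\subset\{st=0\}$ near $P$. Up to a
square, $\eta_i=u\,s^{-a}t^{-b}\,ds\wedge dt$ with $u$ a unit and
$a,b\in\{0,1\}$. Its contribution to \eqref{eq:point} is zero unless
$a=b=1$, and then it is $\qf{u(P)}+\qf{-u(P)}=0$.

Let $D\subset S$ be the union of the curves $C$ with
$r_C\notin I^2(k(C))$. By \eqref{eq:unram}, no point of $X^{(1)}$ lies
in $D$. Put
\[
z_C=e^2(r_C)\in H^2(k(C))\qquad\text{for }C\not\subset D.
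\]
We claim that classes $z_C$ for $C\subset D$ can be chosen so that
$z=(z_C)$ is a cycle on $Y$. By \eqref{eq:point},
\[
\delta_P:=\sum_{C\not\subset D}\partial_Pr_C
=-\sum_{C\subset D}\partial_Pr_C .
\]
The first expression shows that $\delta_P\in I(k(P))\cong\Z/2$ and that
$e^1(\delta_P)=\sum_{C\not\subset D}\partial_Pz_C$. The second shows
that $\delta_P=0$ for $P\notin D$. Let $D'$ be a connected component of
$D$. Summing Lemma~\ref{lem:recip} over the curves in $D'$ gives
\[
\sum_{P\in D'}\tr_*\delta_P=0.
\]
By (b), the number of points $P\in D'$ with $\delta_P\ne0$ is therefore
even.

Pair these points off, in each $D'$. Join the two points of each pair by
a chain of closed points in which consecutive members are distinct and
lie on a common curve $C\subset D'$. For each link of the chain, (c)
gives a class in $H^2(k(C))$ ramified exactly at the two ends of the
link. Add up all these classes. The residues at the interior points of
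each chain cancel, so we obtain $(z_C)_{C\subset D}$ with
$\sum_{C\subset D}\partial_Pz_C=e^1(\delta_P)$ for every $P$. This
proves the claim.

Proposition~\ref{prop:prescribe} now provides $\varphi\in I^3(K,\Omega)$
with $e^2(\partial_C\varphi)=z_C$ for all $C$. By (a), we have
$\partial_C\varphi=r_C$ for all $C\not\subset D$. This gives
\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Relation with Brauer dimension}\label{subsec:index}

Nothing in this subsection is needed for Theorem~\ref{thm:main}. It
explains how to recover the variants in \cite{Au} that start from a
bound on the index.

By Albert's theorem, a 2-torsion Brauer class of index dividing $4$ over
a field is a sum of two quaternion classes. So Corollary~\ref{cor:six}
by itself proves surjectivity, with forms of rank $6$, on any regular
integral scheme of dimension $\le2$ whose 2-torsion Brauer classes have
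generic index dividing $4$. This covers every case in which \cite{Au}
obtains surjectivity of the total invariant from a period-index theorem,
including surfaces over pseudo-finite fields.

In arbitrary dimension, \cite[Thm.~3.5]{Au} assumes in addition that the
generic division algebras extend to Azumaya algebras on $X$. Since
$\Br(X)$ injects into $\Br(K)$, every class in $\Brtwo(X)$ is then
represented in degree dividing $4$, and hence in degree $4$. The
criterion thus comes down to the pfaffian construction of
\cite{KPS,BK}, which we recall for completeness.

\begin{prop}
On a regular integral scheme $X$, the class of an Azumaya algebra $\Az$
of degree $4$ with $2[\Az]=0$ is the Clifford invariant of a regular
line bundle-valued form of rank $6$.
\end{prop}

\begin{proof}
Write $\Az\otimes\Az\cong\End(\PP)$ for a vector bundle $\PP$, and let
$\VV=\OO_X^4$. The pair formed by $\Az$ and the $\Az\otimes\Az$-module
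$\PP$ is \'etale locally isomorphic to $(\End(\VV),\VV\otimes\VV)$. An
automorphism of the latter pair is locally of the form
$(\operatorname{Int}g,\lambda\,g\otimes g)$, and \'etale locally the
scalar $\lambda$ can be absorbed into $g$. So $(\Az,\PP)$ defines a
torsor under $G=\mathbf{GL}_4/\mu_2$. The regular form
\[
\mathrm{pf}:{\textstyle\bigwedge^2}\VV\to{\textstyle\bigwedge^4}\VV,
\qquad w\mapsto\tfrac12\,w\wedge w,
\]
is $G$-equivariant. So is the classical half-spin isomorphism
$\CC_0(\mathrm{pf})\cong\End(\VV)\times\End(\VV^\vee)$
\cite[Ch.~V]{Kn}, which is given by contraction and wedge product with
$w$ and is therefore natural in $\VV$. Twisting by the torsor gives a
regular form whose even Clifford algebra is
$\Az\times\Az^{\mathrm{op}}$.
\end{proof}

\end{document}
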